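\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cox}{\hspace*{\fill}\rule{2mm}{2mm}\medskip}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{{\bf The Fluctuation Theorem in a Fixed Window}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local fluctuation theorem for Gibbs states and probabilistic cellular
automata (PCA) holds up to a boundary term, and becomes an equality when the
observed region grows in space as well as in time. Here the spatial window
stays fixed. For every exponentially ergodic PCA on $\Z^d$ with positive
transition probabilities, we show that the probability of a history of the
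window of duration $N$ depends on the initial configuration by at most a factor
$\exp[K(\ln N)^d]$. It follows that the long time limit exists, that the
Donsker-Varadhan large deviation principle holds, and that every finite window
carries a continuous current with the exact Gallavotti-Cohen symmetry. For
attractive PCA in one dimension, ergodicity suffices. The fixed window theorem
also holds for weakly mixing Gibbs states and for the plus state of the Ising
ferromagnet at all temperatures. It does not follow from the Gibbs property
alone: for $d\geq3$ we construct a steady state in which the limit fails to exist
in every window.
\end{abstract}

\section{Context and main observations.}

\subsection{Scope.}

The fluctuation theorem of Gallavotti and Cohen \cite{GC} has two parts. The
time-averaged entropy production in a steady state satisfies a large deviation
principle, and the rate function obeys $I(-w)=I(w)+w$. Versions for Markov
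processes are due to Kurchan \cite{K} and to Lebowitz and Spohn \cite{LS}. In a
large system a negative total entropy production is never seen, so one wants the
theorem for a small part of the system. Local versions were given by Gallavotti
\cite{G} for weakly coupled chaotic maps and by Maes \cite{M} for Gibbs measures
on space-time histories.

We recall the result of \cite{M} for a PCA on $\Z^d$ with transition probabilities
$p_i$ and steady state $\mu$. For a finite set $W\subset\Z^d$ put
\begin{align}
J_{i,n}(\sigma)&\equiv\ln p_i(\sigma(i,n)|\sigma(\cdot,n-1))
 -\ln p_i(\sigma(i,n-1)|\sigma(\cdot,n)),\label{cur}\\
e_{W,N}(\lambda)&\equiv-\frac1N\ln\mu\Big(\exp\Big[-\lambda\sum_{n=1}^N
 \sum_{i\in W}J_{i,n}\Big]\Big).\label{eWN}
\end{align}
If $W$ is a cube of radius $L\leq N$, Theorem 3.1 of \cite{M} gives
\begin{equation}\label{old}
|e_{W,N}(\lambda)-e_{W,N}(1-\lambda)|\leq c(\lambda)L^{d-1}.
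\end{equation}
An equality is obtained after dividing by $|W|$ and letting $L\uparrow\infty$, and
Theorem 2.1 of \cite{M} is that equality for general Gibbs states. An observer,
however, keeps $W$ fixed and waits. Two questions then remain. The first is whether
$e_{W,N}(\lambda)$ converges as $N\uparrow\infty$. It is raised in Remark 1 after
Theorem 3.1 of \cite{M}, where a positive answer is expected at high temperature.
The second is whether a finite window has a current for which the symmetry is
exact.

The method of \cite{M} was carried over to spin flip and exclusion processes in
\cite{MRV}, and the correction due to the surroundings of a small subsystem was
studied in \cite{MiS}. The abstract theorem was extended to chaotic homeomorphisms
in \cite{MV}, and to weak Gibbs and decoupled measures, with phase transitions
allowed, by Cuneo, Jak\v si\'c, Pillet and Shirikyan \cite{CJPS1,CJPS2,CJPS3}. These
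extensions assume a Gibbs or decoupling property of the law of what is observed.
For a fixed window that law is a projection on a one-dimensional set, which need
not be Gibbsian \cite{Sch}, and the whole difficulty is to prove such a property.
The closest work on large deviations in time for infinite PCA is that of Eizenberg
and Kifer \cite{EK1,EK2}. They showed that the Donsker-Varadhan lower bound can
fail, and they proved it under strong additional conditions. Enlarging that class
is put forward as a problem in \cite{E}.

In this note both questions are answered positively for every exponentially ergodic
PCA, in any dimension, for all real $\lambda$ and without any smallness condition
(Theorem \ref{thm:pca}). The Donsker-Varadhan bound comes with it. The answers are
also positive for two classes of Gibbs states, one of which includes critical
points and phase coexistence (Theorem \ref{thm:gibbs}). One would like to drop all
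hypotheses, as can be done for growing windows. We show that this is impossible
(Theorem \ref{thm:no}). We also show that the order $L^{d-1}$ in (\ref{old}) is
attained, so that an exact symmetry requires a correction of the current
(\ref{cur}).

\subsection{Disclaimers.}

1. As in \cite{M}, time is discrete, the spins take finitely many values and there
are no hard-core conditions. Our interactions have finite range.\\
2. The positive and negative results do not meet. For $d\geq2$ we do not decide the
case of an ergodic PCA that relaxes more slowly than exponentially. Our
counterexample needs $d\geq3$, and it is mixing in time but not an extremal Gibbs
state.\\
3. The exact current is continuous but is not given by a closed formula. We do not
prove that it is H\"older continuous, or that the generating functions are
analytic.

\subsection{Notation and definitions.}

Space-time configurations are elements $\sigma$ of $\Omega=S^{\Z^{d+1}}$, with $S$
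finite and $d\geq1$. Points are written $(i,n)$ with $n$ the time. Distances are
taken in the maximum norm and $B_r\equiv\{i\in\Z^d:|i|\leq r\}$. The time shift is
$\tau\sigma(i,n)=\sigma(i,n+1)$, and $\Sigma_Nf\equiv\sum_{n=1}^Nf\circ\tau^n$. For
functions, $\|\cdot\|$ is the uniform norm. For probability measures,
$\|\nu-\nu'\|_\Delta$ is the supremum of $|\nu(G)-\nu'(G)|$ over events $G$ that
depend only on the spins in $\Delta$.

Throughout, $\mu$ is a translation-invariant Gibbs measure for a
translation-invariant Hamiltonian $H$ of finite range $r_0$, with the temperature
absorbed in $H$. The Gibbs distribution in $\Lambda$ with boundary condition $\eta$
is $\mu_\Lambda(\cdot|\eta)$, and $\partial\Lambda$ is the set of sites outside
$\Lambda$ within distance $r_0$ of it.

A {\it window} is a finite non-empty set $W\subset\Z^d$, and $L$ is such that
$W\subset B_L$. Its history is a sequence of letters from $\A\equiv S^W$. A word
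$x=x_1\ldots x_N$, of length $|x|=N$, is identified with the event that
$\sigma(\cdot,n)=x_n$ on $W$ for $1\leq n\leq N$. The Gibbs property gives
{\it finite energy}: there is $b=b(W)$ such that prescribing one more letter, at any
time, lowers the logarithm of a probability by at most $b$.

We consider two kinds of involution, $\pi$ on words and $\theta$ on $\A^\Z$. For
time-reversal, $\pi x=x_N\ldots x_1$ and $(\theta x)_n=x_{-n}$. For a spin-flip, both
maps apply a given involution of $S$ to each spin. The entropy production seen in
the window is
\[
s_N(x)\equiv\ln\frac{\mu(x)}{\mu(\pi x)},\qquad |x|=N.
\]
We say that $\mu$ obeys the {\it fixed window fluctuation theorem} if the following
two statements hold.
\begin{itemize}
\item[(F1)] For every continuous $f$ on $\Omega$ the limit
$Q(f)\equiv\lim_N\frac1N\ln\mu(e^{\Sigma_Nf})$ exists, and $\Sigma_Nf/N$ satisfies the
large deviation principle with rate function $\sup_\lambda[\lambda w-Q(\lambda f)]$.
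\item[(F2)] For every $W$ and $\pi$ there is a continuous function
$J^W=-J^W\circ\theta$ of the history of $W$ alone, with $\|\Sigma_NJ^W-s_N\|=o(N)$. Its
generating function $e^W(\lambda)\equiv-Q(-\lambda J^W)$ and its rate function $I^W$
satisfy, for all real $\lambda$ and $w$,
\begin{equation}\label{sym}
e^W(\lambda)=e^W(1-\lambda),\qquad I^W(-w)=I^W(w)+w.
\end{equation}
\end{itemize}
In particular (F1) gives the convergence of (\ref{eWN}).

\subsection{Main observation.}

Let $\Lambda=W\times[1,N]$ and let $R_\Lambda$ be the change in energy when $\pi$ is
applied inside $\Lambda$. This is the functional used in \cite{M}. The Gibbs property
gives
\[
e^{-s_N(x)}=\mu(e^{-R_\Lambda}|x).
\]
For $W=B_L$, $L\geq1$, it follows that $\|s_N-R_\Lambda\|=O(NL^{d-1}+L^d)$. Thus $J^W$
corrects the current of \cite{M} only by a boundary term. Moreover, substituting
$\pi x$ for $x$,
\begin{equation}\label{fin}
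\mu(e^{-\lambda s_N})=\sum_x\mu(x)^{1-\lambda}\mu(\pi x)^\lambda
=\mu(e^{-(1-\lambda)s_N}).
\end{equation}
So the symmetry at finite $N$ is free. What has to be shown is that $s_N$ is a time
sum up to $o(N)$ and that the limits exist. Both follow from one property of the
window:
\begin{itemize}
\item[(B)] For every $\eps>0$ there are $\ell\geq1$ and $v:\A^\ell\to\R$ such that, for
all large $k$ and all words $x^1,\ldots,x^k$ of length $\ell$,
\[
\Big|\ln\mu(x^1\ldots x^k)-\sum_{j=1}^kv(x^j)\Big|\leq\eps k\ell .
\]
\end{itemize}

\begin{prop}\label{prop:B}
If every window has property (B), then (F1) and (F2) hold. Moreover, the empirical
measures $\frac1N\sum_{n=1}^N\delta_{\tau^n\sigma}$ satisfy a large deviation principle
with a convex rate function.
\end{prop}

This is an application of two known results, which we state for the shift on
$\A^\Z$. The first is Cuneo's theorem \cite{C}: if $G_N$ are continuous functions and
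the infimum over continuous $f$ of $\limsup_N\|G_N-\Sigma_Nf\|/N$ is zero, then that
infimum is attained. The second concerns weak Gibbs measures \cite{PS,CJPS1}: if $g$ is
continuous and
\begin{equation}\label{wg}
\sup_{x\in\A^\Z}|\ln\mu(x_1\ldots x_N)-\Sigma_Ng(x)|=o(N),
\end{equation}
then the empirical measures satisfy the large deviation principle with rate
$-h_{\rm KS}(\nu)-\nu(g)$ for shift-invariant $\nu$, and $+\infty$ otherwise. Here
$h_{\rm KS}$ is the Kolmogorov-Sinai entropy, so this rate is convex.

\lead{Proof:} Take $\ell,v$ from (B) and put $f(x)=v(x_0\ldots x_{\ell-1})/\ell$. There
are $\ell$ ways to cut $x_1\ldots x_N$ into consecutive blocks of length $\ell$, with
fewer than $\ell$ letters left at each end. Those letters change $\ln\mu$ by at most
$2b\ell$. Averaging (B) over the $\ell$ ways gives
$|\ln\mu(x_1\ldots x_N)-\Sigma_Nf(x)|\leq\eps N+O(1)$. By Cuneo's theorem, (\ref{wg}) holds
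for some continuous $g$. We therefore have the large deviation principle in every
window, and on $\Omega$ by passing to the projective limit. Contraction, Varadhan's
lemma and convex duality give (F1); see \cite[Chapter 4]{DZ}.

As in \cite{MV}, put $J^W\equiv g-g\circ\theta$. For time-reversal,
$\Sigma_N(g\circ\theta)(x)=\Sigma_Ng(y)$ with $y_n=x_{N+1-n}$, and for a spin-flip the same
holds with $y=\theta x$. Hence $\|\Sigma_NJ^W-s_N\|=o(N)$ by (\ref{wg}). Now (\ref{fin}) gives
the first identity in (\ref{sym}). The second follows from
$I^W(w)=\sup_\lambda[e^W(\lambda)-\lambda w]$. \Cox

\subsection{Plan.}

Section 2 proves (B) for Gibbs states under static hypotheses. Section 3 treats PCA,
where only the relaxation of the dynamics is assumed. It contains our main estimate,
the positivity of the entropy production and the two examples that limit what can be
true.

\section{Fluctuation theorem for Gibbs states.}

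\subsection{Two classes of states.}

We call $H$ {\it weakly mixing} if for all finite $\Delta\subset\Lambda$ and all
$\eta,\eta'$,
\begin{equation}\label{wm}
\|\mu_\Lambda(\cdot|\eta)-\mu_\Lambda(\cdot|\eta')\|_\Delta
\leq|\Delta|\,\psi({\rm dist}(\Delta,\Lambda^c)),\qquad\psi(r)=o(r^{2-3d}).
\end{equation}
This is weaker than the usual exponential condition of \cite{MOS}, and no form of
strong mixing is required.

An {\it Ising ferromagnet} has $S=\{+1,-1\}$ and
\[
H=-\sum_{\{y,z\}}K(y-z)\sigma(y)\sigma(z)-h\sum_y\sigma(y),
\]
with $K\geq0$ of finite range and $h\geq0$. Its plus state is the limit of
$\mu_\Lambda(\cdot|+)$. We use the FKG inequality \cite{FKG}, and the GHS inequality
\cite{GHS} in this form: when all external fields are non-negative, so are the
magnetizations, and their second derivatives with respect to the fields are
non-positive.

\subsection{Fluctuation theorem.}

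\begin{thm}\label{thm:gibbs}
The fixed window fluctuation theorem holds in each of the following cases.\\
(a) $H$ is weakly mixing.\\
(b) $\mu$ is the plus state of an Ising ferromagnet, at any temperature.
\end{thm}

\lead{Proof:} We fix $W$ and verify (B).

(a) Take $r$ large and put $C_N=B_r\times[1,N]$. For $|x|=N$ let
$\phi_x(\eta)=\ln\mu_{C_N}(x|\eta)$ and $\mu^x=\mu(\cdot|x)$. The function $\phi_x$ depends
only on the spins in $\partial C_N$, and changing one of them changes it by at most a
constant depending only on $H$. Since $\mu(e^{\phi_x})=\mu(x)$ and
$\mu^x(e^{-\phi_x})=1/\mu(x)$, Jensen's inequality gives
\begin{equation}\label{jen}
\mu(\phi_x)\leq\ln\mu(x)\leq\mu^x(\phi_x).
\end{equation}

To compare the two bounds we couple $\mu$ and $\mu^x$. In the lateral boundary
$(B_{r+r_0}\setminus B_r)\times[1,N]$ choose consecutive pieces $\Delta_j$ of duration $t$,
separated by gaps of duration $2r$. Let $\Lambda_j$ be the set of sites within distance
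$\lfloor r/2\rfloor$ of $\Delta_j$. For large $r$ the $\Lambda_j$ avoid $W\times\Z$ and do not
interact with each other. Given the spins outside their union, they are therefore
independent and Gibbs distributed, under $\mu$ as well as under $\mu^x$. Sample the two
outside configurations independently, and then couple optimally on each $\Delta_j$.
By (\ref{wm}), the expected number of disagreements in $\partial C_N$ is at most
\[
c_1N\big[r^d/t+r^{2d-2}\,t\,\psi(\lfloor r/2\rfloor+1)\big]+c_2(r,t),
\]
with $c_1$ depending only on $d$ and $r_0$. The first term comes from the gaps and the
second from the pieces. Put $t=Mr^d$, and choose first $M$ and then $r$ large. We get
from (\ref{jen}) that $|\ln\mu(x)-\mu(\phi_x)|\leq\eps N$ for all large $N$, uniformly in $x$.

Now let $x=x^1\ldots x^k$ with blocks of length $\ell$. The cylinder $C_{k\ell}$ is a stack of
$k$ translates of $C_\ell$. Its Hamiltonian with boundary condition $\eta$ differs from the
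sum of theirs by $O(kr^d)$. Hence
\[
\Big|\phi_x(\eta)-\sum_{j=1}^k\phi_{x^j}(\tau^{(j-1)\ell}\eta)\Big|\leq c_3kr^d .
\]
Integrate with respect to $\mu$ and take $\ell\geq c_3r^d/\eps$. This gives (B), with $2\eps$
for $\eps$ and with $v(y)=\mu(\phi_y)$.

\medskip
(b) Put $C=B_r\times[1,\ell-r_0]$ and let $C^1,\ldots,C^k$ be its translates in time by
$0,\ell,\ldots,(k-1)\ell$. Let $\Gamma$ be the union of the $\partial C^j$ and let $T$ be the part
of $W\times\Z$ inside the $C^j$. Write $+_E$ and $-_E$ for the events that all spins in $E$
are plus, respectively minus, and put $\tilde\mu=\mu(\cdot|+_\Gamma)$. Under $\tilde\mu$ the
boxes are independent with law $\mu_C(\cdot|+)$. By finite energy, restricting a word of
length $k\ell$ to $T$ changes $\ln\mu$ by at most $br_0k$. So it suffices to show, for $r$ and
$\ell$ large, that $|\ln[\tilde\mu(z)/\mu(z)]|\leq\eps k\ell$ for all $z\in S^T$. By FKG,
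\[
\frac{\tilde\mu(z)}{\mu(z)}=\frac{\mu(+_\Gamma|z)}{\mu(+_\Gamma)}
\]
is increasing in $z$. We only need an upper bound at $+_T$ and a lower bound at $-_T$.

For the upper bound put $m(y|E)=\mu(\sigma(y)|+_E)\geq0$. Conditioning on $+_E$ amounts to an
infinite field on $E$. Integrating GHS in a finite volume with plus boundary
conditions and passing to the limit, we get, for $E\subset T$ and $y\in T\setminus E$,
\[
0\leq m(y|\Gamma\cup E)-m(y|E)\leq m(y|\Gamma)-m(y|\emptyset).
\]
Order the sites of $T$ and let $E_y$ be the set of those preceding $y$. Then
\[
\ln\frac{\tilde\mu(+_T)}{\mu(+_T)}
=\sum_{y\in T}\ln\frac{1+m(y|\Gamma\cup E_y)}{1+m(y|E_y)}
\leq\sum_{y\in T}[m(y|\Gamma)-m(y|\emptyset)].
\]
For $y\in C^j$ we have $m(y|\Gamma)=\mu_{C^j}(\sigma(y)|+)$. Since $\mu$ is the plus state, the
terms tend to zero as ${\rm dist}(y,\Gamma)\uparrow\infty$. The sum is thus at most $\eps k\ell$ for
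large $r$ and $\ell$.

For the lower bound, note that $a_n=\ln\mu(-_{W\times[1,n]})$ is superadditive by FKG, as in
\cite{LSc}. Let $\alpha=\sup_na_n/n\leq0$. By finite energy,
$\ln\mu(-_T)\leq\alpha k\ell+br_0k$. Fix $n$ with $a_n>n(\alpha-\eps/2)$, and cut
$W\times[1,\ell-r_0]$ into pieces of duration $n$. Each piece far enough from $\partial C$ is
all minus with $\mu_C(\cdot|+)$-probability at least $e^{n(\alpha-\eps/2)}$. For large $r$ this
leaves a number of letters bounded independently of $\ell$. By FKG and finite energy,
$\ln\tilde\mu(-_T)\geq k[\ell(\alpha-\eps/2)-O(1)]$. Hence
$\ln[\tilde\mu(-_T)/\mu(-_T)]\geq-\eps k\ell$ for large $\ell$. \Cox

\lead{Remark 1:} For the nearest-neighbor model with $d=1$, $h=0$ and low temperature, the
history of $W=\{0\}$ is Schonmann's projection, which is not a Gibbs measure \cite{Sch}.
The fluctuation theorem holds for it all the same. Van Enter and Shlosman \cite{ES}
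argue that this particular projection is a $g$-measure, a stronger property than
(\ref{wg}). Part (b) gives (\ref{wg}) for all windows, dimensions and temperatures.

\section{Fluctuation theorem for PCA.}

A PCA is a Markov chain $X_n$ on $S^{\Z^d}$ in which, given $X_{n-1}=\xi$, the spins
$X_n(i)$ are independent with laws $p_i(\cdot|\xi)$. These are translation-invariant,
depend only on the $\xi(j)$ with $|j-i|\leq1$, and satisfy $p_i(a|\xi)\geq\delta>0$. Any
finite range is reduced to range one by grouping sites. We write $P_\xi$ and $E_\xi$ for
the chain started from $\xi$, and $P^n_\xi$ for the law of $X_n$. The space-time measure
$\mu$ of a translation-invariant stationary state is a Gibbs measure \cite{LMS}.

We say that the PCA is {\it exponentially ergodic} if
\begin{itemize}
\item[(E)] there are $C,a,c>0$ such that
$\|P^n_\xi-P^n_{\xi'}\|_{B_R}\leq CR^ae^{-cn}$ for all $\xi,\xi'$ and all $R,n\geq1$.
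\end{itemize}
This follows, with $a=d$, from the usual definition in which the error for an observable
is bounded by $Ce^{-cn}$ times the sum of its single-site oscillations. It holds at high
noise and under the constructive criteria of \cite{MSh}. By a theorem of Marcovici and
Taati \cite{MT} it also holds for every PCA of our class that has a stationary Bernoulli
measure, however weak the noise. In one dimension we need no rate, but only that
\begin{itemize}
\item[(V)] for every $\eps>0$ there is an $n$ such that any two laws $P^n_\xi,P^n_{\xi'}$ have
a coupling in which each site disagrees with probability at most $\eps$.
\end{itemize}
By the monotone coupling, (V) holds for every ergodic attractive PCA. Either condition
implies that there is a unique stationary state and that $P^n_\xi$ converges weakly to
it, uniformly in $\xi$.

\subsection{Steady state fluctuation theorem.}

For a window $W$ and a word $x$ put
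\[
u_x(\xi)\equiv P_\xi(x),\quad\overline u_x\equiv\max_\xi u_x(\xi),\quad
\underline u_x\equiv\min_\xi u_x(\xi),\quad
D(N)\equiv\max_{|x|=N}\overline u_x/\underline u_x .
\]
We set $u_x=1$ for the empty word and $D(N)=1$ for $N\leq0$.

\begin{thm}\label{thm:pca}
Suppose that (E) holds, or that $d=1$ and (V) holds.\\
(i) For every window, $\ln D(N)=o(N)$. Under (E) there is $K=K(W)$ with
\begin{equation}\label{main}
P_\xi(x)\leq e^{K(\ln N)^d}P_{\xi'}(x)
\quad\mbox{for all }\xi,\xi'\mbox{ and all }x\mbox{ with }|x|=N\geq2.
\end{equation}
(ii) The steady state obeys the fixed window fluctuation theorem. In particular,
$\lim_Ne_{W,N}(\lambda)$ exists for every $W$ and every real $\lambda$. The same limits and rate
functions are obtained under $P_\xi$, uniformly in $\xi$. Under (E), for every local $f$ not
depending on negative times,
\begin{equation}\label{rate}
\sup_\xi|\ln E_\xi e^{\Sigma_Nf}-NQ(f)|=O((\ln N)^d).
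\end{equation}
(iii) The occupation measures $\frac1N\sum_{n=1}^N\delta_{X_n}$ satisfy the large deviation
principle under $P_\xi$, uniformly in $\xi$, with the Donsker-Varadhan functional
\[
I_{\rm DV}(\nu)=\sup_u\nu\big(\ln(u/Pu)\big).
\]
Here $Pu(\xi)=E_\xi u(X_1)$ and the supremum is over continuous $u>0$.
\end{thm}

For general processes, exponential mixing does not imply a large deviation principle
\cite{BJV,BD}. The reason is that a failure to mix, of probability $e^{-cn}$, may be much more
likely than the history of duration $n$ under consideration. We get around this by trying
to mix in several concentric annuli at once. The attempts are independent, so that the
probability that all of them fail can be made smaller than that of any such history. One
success is enough, because the inside of that annulus can be rebuilt at a cost which is
small compared with the time gained.

Put $\chi=|W|\ln(1/\delta)$ and $\kappa=3^d\ln(1/\delta)$. We use four elementary facts.
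\begin{itemize}
\item[(P1)] By the Markov property, $u_{xy}(\xi)=E_\xi[1_xu_y(X_{|x|})]$. Hence
$u_x\underline u_y\leq u_{xy}\leq u_x\overline u_y$.
\item[(P2)] $u_x\geq e^{-\chi|x|}$, so that $D(n)\leq e^{\chi n}$.
\item[(P3)] $u_x$ depends only on the spins in $B_{L+|x|}$, and changing one spin changes
$\ln u_x$ by at most $\kappa$. Indeed, it multiplies the law of $X_1$ by a density of at most
$\delta^{-3^d}$.
\item[(P4)] The chain can be realized with independent random variables $U(i,n)$, one for
each update. Up to time $n$, the history of a site involves only the variables within spatial
distance $n$ of it. Under $P_\xi$, sets at mutual distances greater than $2n$ therefore have
independent histories up to time $n$.
\end{itemize}

\begin{lem}\label{lem:rec}
Let $n,k\geq1$ and let $r_1<R_1<\cdots<r_k<R_k$ be integers with $r_1\geq L+2n$ and
$r_{j+1}\geq R_j+2n$. Put $\gamma_j=\max_{\xi,\xi'}\|P^n_\xi-P^n_{\xi'}\|_{B_{R_j}}$. Then, for $N>n$,
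\begin{equation}\label{rec}
D(N)\leq D(n)\Big[2\sum_{j=1}^ke^{2\kappa|B_{r_j}|}D(N-n-R_j+L)
+D(N-n)\prod_{j=1}^k2\gamma_j\Big].
\end{equation}
\end{lem}

\lead{Proof:} Fix $\xi,\xi'$ and a word $x=wx'$ of length $N$ with $|w|=n$. Let $Y_j$ be the
restriction of $X_n$ to $A_j=B_{R_j}\setminus B_{r_j}$, and let $q_j,q_j'$ be its laws under
$P_\xi,P_{\xi'}$. By (P4), $1_w,Y_1,\ldots,Y_k$ are independent under both measures. Let $G_j$ be
the event $q_j(Y_j)\leq2q_j'(Y_j)$. On its complement $q_j\leq2(q_j-q_j')$, so that
$P_\xi(G_j^c)\leq2\gamma_j$. We split $u_x(\xi)=E_\xi[1_wu_{x'}(X_n)]$ according to whether some $G_j$
occurs.

The contribution of the event that none occurs is at most
\[
u_w(\xi)\,\overline u_{x'}\prod_j2\gamma_j
\leq D(n)D(N-n)\,u_x(\xi')\prod_j2\gamma_j ,
\]
because $u_x(\xi')\geq u_w(\xi')\underline u_{x'}$.

To bound the contribution of $G_j$, write $x'=yz$ with $|y|=\min\{N-n,R_j-L\}$. By (P3), $u_y$
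depends only on the spins in $B_{R_j}$. Let $\tilde u$ be obtained from $u_y$ by setting all spins
in $B_{r_j}$ to a fixed value. Then $\tilde u(X_n)$ is a function of $Y_j$, and
$|\ln u_y-\ln\tilde u|\leq\kappa|B_{r_j}|$. By (P1), independence and the definition of $G_j$,
\begin{align*}
E_\xi[1_w1_{G_j}u_{x'}(X_n)]
&\leq e^{\kappa|B_{r_j}|}\,\overline u_z\,u_w(\xi)\,E_\xi[1_{G_j}\tilde u(X_n)]\\
&\leq2e^{\kappa|B_{r_j}|}\,\overline u_z\,u_w(\xi)\,E_{\xi'}[\tilde u(X_n)].
\end{align*}
In the same way,
\[
u_x(\xi')\geq e^{-\kappa|B_{r_j}|}\,\underline u_z\,u_w(\xi')\,E_{\xi'}[\tilde u(X_n)].
\]
The contribution of $G_j$ is thus at most $2e^{2\kappa|B_{r_j}|}D(n)D(|z|)\,u_x(\xi')$. Adding the
contributions gives (\ref{rec}). \Cox

\lead{Proof of Theorem \ref{thm:pca}:} {\it Step 1: (E) implies $\ln D(N)=o(N)$.} Fix $\eps>0$
and an integer $k$ with $kc>\chi$. Take
\[
r_1=L+2n,\qquad R_j=L+r_j^{d+1},\qquad r_{j+1}=R_j+2n .
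\]
As $k$ is fixed, all radii are polynomials in $n$, and all are at least $2n$. By (E) we can
therefore fix $n$ so large that
\[
e^{\chi n}\prod_{j=1}^k2\gamma_j\leq\frac12,\qquad
2e^{\chi n}\sum_{j=1}^k\exp\big[2\kappa|B_{r_j}|-\eps r_j^{d+1}\big]\leq\frac12 .
\]
By (\ref{rec}) and (P2), for every $N>n+R_k$,
\[
D(N)e^{-\eps N}\leq\max_{1\leq N'<N}D(N')e^{-\eps N'} .
\]
So $D(N)e^{-\eps N}$ is bounded, and $\eps$ was arbitrary.

\medskip\noindent
{\it Step 2: (E) implies (\ref{main}).} Let $N_0$ be large. We apply the lemma again, now with
\[
k=1,\qquad n=\lceil2(a+1)c^{-1}\ln N_0\rceil,\qquad r_1=L+2n,\qquad R_1=L+N_0 .
\]
By Step 1, $D(n)\leq e^{cn/2}$. Hence $2\gamma_1D(n)\leq2C(L+N_0)^aN_0^{-a-1}\leq1/2$. For $N\leq N_0$ we
have $D(N-n-R_1+L)=1$. Put $D^*=\max_{N\leq N_0}D(N)$. Using (\ref{rec}) for $N>n$ and (P2) for $N\leq n$,
\[
D^*\leq2e^{\chi n+2\kappa|B_{r_1}|}+D^*/2 .
\]
Thus $\ln D(N_0)=O(n^d)=O((\ln N_0)^d)$. The finitely many remaining values of $N_0\geq2$ are covered
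by enlarging $K$.

\medskip\noindent
{\it Step 3: for $d=1$, (V) implies $\ln D(N)=o(N)$.} Given $\eps$, take $n$ from (V) and put
$r=L+2n$. Let $x=wy$ with $|w|=n$ and $|y|=N$ large. Let $F$ be obtained from $\ln u_y$ by setting
the spins in $B_r$ to a fixed value. As in the lemma, $u_x(\xi)$ equals $u_w(\xi)E_\xi e^{F(X_n)}$ up to
a factor $e^{\pm\kappa|B_r|}$.

The function $F$ depends on at most $3N$ spins, each of which changes it by at most $\kappa$. By (V),
\[
|E_\xi F(X_n)-E_{\xi'}F(X_n)|\leq3\kappa\eps N .
\]
Next, $F(X_n)$ depends on $O(nN)$ of the variables $U$, each of which changes it by at most
$(2n+1)\kappa$. The bounded differences inequality \cite{McD} gives $c'=c'(n,\eps)>0$ such that $F(X_n)$
exceeds its mean by $\eps N$ with probability at most $e^{-c'N}$. Therefore
\[
E_\xi e^{F(X_n)}\leq e^{E_\xi F(X_n)+\eps N}+e^{-c'N}\overline u_y ,\qquad
E_{\xi'}e^{F(X_n)}\geq e^{E_{\xi'}F(X_n)}\geq\underline u_y .
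\]
Together these give
\[
D(N+n)\leq D(n)e^{2\kappa|B_r|}\big[e^{(1+3\kappa)\eps N}+e^{-c'N}D(N)\big].
\]
For large $N$ the coefficient of $D(N)$ is below $1/2$. By induction,
$\limsup_N\frac1N\ln D(N)\leq(1+3\kappa)\eps$. This completes the proof of (i).

\medskip\noindent
{\it Step 4: proof of (ii).} By (P1), $\mu(x^1\ldots x^k)$ lies between $\prod_j\underline u_{x^j}$ and
$\prod_j\overline u_{x^j}$. So (B) holds with $v(y)=\ln\overline u_y$ as soon as $\ln D(\ell)\leq\eps\ell$, and
Proposition \ref{prop:B} applies. For $|x|=N$, the probabilities $P_\xi(x)$ and $\mu(x)$ differ by at most a
factor $D(N)$. Hence all statements carry over to $P_\xi$, uniformly in $\xi$. (Negative times may be
filled in arbitrarily, which changes $\Sigma_Nf$ by $o(N)$ for continuous $f$.)

Let $f$ depend only on $W\times[0,t]$, and let $\overline Z_N$ and $\underline Z_N$ be the maximum and the minimum
over $\xi$ of $E_\xi e^{\Sigma_Nf}$. Up to an error $t\|f\|$, the sum $\Sigma_Nf$ depends only on the times $1,\ldots,N$.
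By the Markov property, $\ln\overline Z_N+2t\|f\|$ is subadditive and $\ln\underline Z_N-2t\|f\|$ is superadditive.
Both have growth rate $Q(f)$, so that
\begin{equation}\label{fek}
\ln\underline Z_N-2t\|f\|\leq NQ(f)\leq\ln\overline Z_N+2t\|f\| .
\end{equation}
Since $\overline Z_N\leq D(N+t)\underline Z_N$, (\ref{rate}) follows from (\ref{main}).

\medskip\noindent
{\it Step 5: proof of (iii).} By contraction, the occupation measures satisfy a uniform large
deviation principle with a convex rate function. That function is then
$I(\nu)=\sup_f[\nu(f)-Q(f)]$, with $f$ ranging over the continuous functions on $S^{\Z^d}$. Its identification is
the classical argument of \cite{DV}. The product $\prod_{n=1}^Nu(X_n)/Pu(X_{n-1})$ has mean one, so
$Q(\ln(u/Pu))=0$ and $I\geq I_{\rm DV}$. Conversely, if $\alpha>Q(f)$, the series
$u=\sum_{n\geq0}e^{-\alpha n}(e^fP)^n1$ converges uniformly and $e^{f-\alpha}Pu\leq u$. Hence
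$\nu(f)-\alpha\leq I_{\rm DV}(\nu)$, and $I\leq I_{\rm DV}$. \Cox

\subsection{Entropy production.}

The relation (\ref{sym}) would say little if the mean current vanished. We show that the mean
current detects every asymmetry that is visible in the window.

\begin{prop}
Under the hypotheses of Theorem \ref{thm:pca},
\[
\mu(J^W)=\lim_N\frac1N\sum_{|x|=N}\mu(x)\ln\frac{\mu(x)}{\mu(\pi x)}\geq0,
\]
with equality if and only if the law of the history of $W$ is invariant under $\theta$.
\end{prop}

\lead{Proof:} The formula follows from (F2). The sum is a relative entropy, and it vanishes in the
invariant case.

Let $f$ be local; after a shift we may assume that it depends on $W\times[0,t]$. Apply (\ref{fek}) to $\lambda f$,
and let first $\lambda\downarrow0$ and then $N\uparrow\infty$. Since $E_\xi\Sigma_Nf/N\to\mu(f)$ uniformly in $\xi$, we get
$\limsup_{\lambda\downarrow0}Q(\lambda f)/\lambda\leq\mu(f)$. The same holds for $-f$. So any fixed deviation of $\Sigma_Nf/N$
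from $\mu(f)$ has exponentially small probability.

If the law is not invariant, choose such an $f$ with $\mu(f)\neq\mu(f\circ\theta)$. Let $G_N$ be the set of words of
length $N$ along which the average of $f$ is within $\eps$ of $\mu(f)$. Then $\mu(G_N)\to1$. Along the words of
$\pi G_N$ the average of $f\circ\theta$ is within $\eps+o(1)$ of $\mu(f)$. For small $\eps$ we thus have
$\mu(\pi G_N)\leq e^{-c'N}$ for some $c'>0$ and all large $N$. The relative entropy is then at least
$c'N\mu(G_N)-\ln2$. \Cox

\subsection{A steady state without a limit.}

\begin{thm}\label{thm:no}
For every $d\geq3$ there is an attractive PCA with two states and positive transition probabilities, and a
translation-invariant steady state $\mu$, mixing in time, with the following property. For every window
$W$ there is $\lambda_0>0$ such that $e_{W,N}(\lambda)$ has no limit as $N\uparrow\infty$ when $0<|\lambda|<\lambda_0$.
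\end{thm}

By Varadhan's lemma, the time average of $\sum_{i\in W}J_{i,n}$ then satisfies no large deviation principle. Since
$\mu$ is a translation-invariant Gibbs state of finite range, the hypotheses cannot be dropped from
Theorem \ref{thm:gibbs} either.

We use Toom's theorem \cite{T}. On $\Z^2$, let each spin take the majority value of itself and its north and
east neighbors, with error probability $\epsilon$. For small $\epsilon>0$ this PCA has a translation-invariant
stationary state with magnetization $m>0$. As in the construction of G\'acs and Reif \cite{GR}, a stack of
such planes can store and transport an infinite sequence of bits. We let it carry past the window a
sequence without a large deviation principle, of the kind known from \cite{BJV,BD}.

\lead{Proof:} {\it The dynamics.} Let $S=\{+1,-1\}$ and let $M_i(\xi)$ be the majority of $\xi(i-e_1)$,
$\xi(i-e_1+e_2)$ and $\xi(i-e_1+e_3)$. Put $p_i(a|\xi)=1-\epsilon$ if $a=M_i(\xi)$ and $p_i(a|\xi)=\epsilon$ otherwise. Let
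$Y^k$, $k\in\Z$, be independent copies of the stationary space-time field of Toom's model with magnetization
$m$. Let $(\omega_k)_{k\in\Z}$ be an independent, stationary and mixing sequence of signs. For $d=3$, $\mu$ is the law of
\[
\sigma(i,n)=\omega_{n-i_1}\,Y^{n-i_1}(i_2,i_3,n).
\]
For $d>3$ we take independent families $(Y^k)$ for the different values of $(i_4,\ldots,i_d)$, with the same $\omega$.
Toom's rule is symmetric under spin-flip, so $\mu$ is a translation-invariant steady state of our PCA. It is
mixing in time because local functions far apart in time involve disjoint sets of indices $k$.

\medskip\noindent
{\it The current.} With $\gamma=\ln[(1-\epsilon)/\epsilon]$,
\[
J_{i,n}=\frac\gamma2\big[\sigma(i,n)M_i(\sigma(\cdot,n-1))-\sigma(i,n-1)M_i(\sigma(\cdot,n))\big].
\]
Condition on $\omega$ and put $k=n-i_1$. The first product has mean $1-2\epsilon$. The two factors of the second
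product belong to the independent planes $k-1$ and $k+1$. Their means are $m\omega_{k-1}$ and, by stationarity,
$m\omega_{k+1}/(1-2\epsilon)$. Hence
\[
\mu(J_{i,n}|\omega)=\alpha_0-\alpha_1\zeta_k,\qquad\zeta_k\equiv\omega_{k-1}\omega_{k+1},
\]
with constants $\alpha_0$ and $\alpha_1>0$.

The variable $\sum_{i\in W}J_{i,n}$ is bounded by $\gamma|W|$ and involves only the planes $k$ with $|k-n|\leq L+1$. Given $\omega$,
these variables are independent when $n$ runs through one residue class modulo $2L+3$. Use Jensen's inequality
for a lower bound, and H\"older's inequality over the classes with Hoeffding's lemma for an upper bound. After
averaging over $\omega$ we get, with $Z_N=\sum_{k=1}^N\zeta_k$ and $t=\lambda\alpha_1|W|$,
\begin{equation}\label{red}
\Big|e_{W,N}(\lambda)-\lambda\alpha_0|W|+\frac1N\ln\mu(e^{tZ_N})\Big|\leq K_W\lambda^2+o(1),
\end{equation}
where $K_W=(2L+3)\gamma^2|W|^2/2$.

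\medskip\noindent
{\it The sequence $\omega$.} Let $n_1=1$, $n_2=2$ and $n_{s+1}=n_s^8$ for $s\geq2$. The word of type $s$ consists of $4n_s+1$
plus signs followed by $n_s$ copies of $(+,+,-,-)$. Let $\omega$ be the stationary renewal sequence obtained by
concatenating independent words, type $s$ having probability $q_s$ proportional to $e^{-\sqrt{n_s}}$. The mean
length $\bar\ell$ is finite and the lengths $9$ and $17$ both occur, so $\omega$ is mixing. Along a word of type $s$, the sequence
$\zeta$ consists of one $-1$, then $4n_s+1$ times $+1$, then $4n_s-1$ times $-1$. Its sum over the word is $1$.

For $N=4n_s-1$, each of the events $Z_N=N$ and $Z_N=-N$ has probability at least $q_s/\bar\ell=e^{-o(N)}$. Hence
\[
\limsup_N\frac1N\ln\mu(e^{tZ_N})=|t| .
\]
For $N=n_s^2$ with $s$ large, the interval $[1,N]$ meets a word of type greater than $s$ with probability at most
$Ne^{-n_s^3}$, which is smaller than any exponential in $N$. If it meets none, then $|Z_N|\leq N/9+2(8n_s+1)$, since every
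word has length at least $9$. Hence
\[
\liminf_N\frac1N\ln\mu(e^{tZ_N})\leq|t|/9 .
\]
By (\ref{red}), the upper and lower limits of $e_{W,N}(\lambda)$ differ by at least
$\frac89\alpha_1|W||\lambda|-2K_W\lambda^2$. This is positive for small $\lambda\neq0$. \Cox

\subsection{Illustration.}

We end with a model in which the boundary term in (\ref{old}) can be computed. Each site carries two signs
$(a,b)$, updated by
\[
a_n(i)=b_{n-1}(i-e_1)\,\eta_n(i),\qquad b_n(i)=a_{n-1}(i+e_1)\,\eta_n'(i).
\]
The $\eta_n(i),\eta_n'(i)$ are independent signs with mean $t\in(0,1)$. The pairs $(b(i),a(i+e_1))$ evolve as independent
Markov chains with a symmetric transition matrix. So (E) holds and the steady state is reversible. For
time-reversal $s_N=0$, and we may take $J^W=0$.

With $\varphi(\eta)=\ln(1+t\eta)$, the current (\ref{cur}) is
\[
J_{i,n}=\varphi(\eta_n(i))-\varphi(\eta_n(i+e_1))+\varphi(\eta_n'(i))-\varphi(\eta_n'(i-e_1)).
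\]
Along each row of $W=B_L$ the sum telescopes to four independent terms. Therefore, for every $N$,
\[
e_{W,N}(\lambda)=-2(2L+1)^{d-1}\ln\big[E(1+t\eta)^\lambda\,E(1+t\eta)^{-\lambda}\big].
\]
Since $E(1+t\eta)=1+t^2$ and $E(1+t\eta)^{-1}=1$,
\[
e_{W,N}(0)-e_{W,N}(1)=2(2L+1)^{d-1}\ln(1+t^2).
\]
The order of the bound (\ref{old}) is thus attained, even in equilibrium, while (\ref{sym}) holds without error.

\section{Concluding remark.}

For growing windows, the Gibbs property yields both the symmetry and the large deviation principle. In a
fixed window it still yields the symmetry (\ref{fin}), but the large deviation principle depends on what the
surroundings can carry into the window. Exponential ergodicity limits their influence on any history to the
factor in (\ref{main}), whereas a system with reliable memory can feed the window an arbitrary stationary
signal. We leave open whether ergodicity without a rate is always enough, and whether under (E) the factor in
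(\ref{main}) can be replaced by a constant.

\end{document}
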